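# A sharp critical bias for rebuilding spin squeezing in stray magnetic fields

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the bias field $h$ needed to protect Heisenberg-limited spin squeezing from unknown static stray fields of magnitude up to $\beta_m$, in a condensate of $N$ atoms with one-axis twisting strength $\chi$. The critical value is $h_c=\sqrt{3/2}\,\beta_m$. If $h/h_c$ exceeds one by a fixed margin, then for any $\eta>0$ and large $N$, a sequence of $N^\eta$ hard pulses rebuilds two-axis twisting in every shot within a time $O(\ln N/\chi N)$. The bounds on the pulse number and the pulse rate do not depend on the strength of the stray field. If $h\le h_c$ and $\beta_m=\chi N^{1+\gamma}$, any sequence reaching Heisenberg scaling in such a time needs at least of order $N^\gamma\ln N$ pulses, and $N^{\gamma+\eta}$ pulses suffice.

## Introduction

Squeezed spin states allow phase measurements beyond the standard quantum limit [1,2]. One-axis twisting (OAT) gives a squeezing parameter of order $N^{-2/3}$, whereas two-axis twisting (TAT) reaches the Heisenberg scaling $1/N$ [1,3]. Pulse sequences can convert the first interaction into the second [4,5].

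In a dipolar spin-1 Bose-Einstein condensate (BEC), stray magnetic fields can exceed the twisting rate $\chi N$ by several orders of magnitude. Xu, Sun, Yi and Zhang [6] found numerically that concatenated dynamical decoupling [7], combined with a bias field, restores the squeezing even when the spin precesses many times between pulses. For $N=1250$ their sequence needed $h\approx4\beta_m$ to come within 3 dB of the Heisenberg limit, and it failed without a bias. They left open how this requirement depends on $N$ and whether another sequence could avoid it.

Other approaches do not settle these questions. Rotary echoes and uniaxial decoupling [8–10] rely on a drive or bias much stronger than the noise. Continuous decoupling [11], and recent high-order and robust sequences [12,13], require control that is fast compared with the Hamiltonian being averaged. Large unknown unitaries can be refocused [14,15], but those protocols cancel the evolution, whereas here the twisting must survive.

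In this paper we first prove a quantitative form of the Heisenberg scaling of TAT. We then show that for $h\le\sqrt{3/2}\,\beta_m$ the control must keep pace with the stray field (Theorem 1). Finally we show that for any larger ratio $h/\beta_m$, a pulse rate $\chi N^{1+\eta}$ suffices however strong the field is (Theorem 2). The guarantee holds for every allowed field and for the shot-averaged state.

The threshold and the matching pulse counts are the new results. The tools adapt known ideas: the magic angle [16], commutator growth estimates [17], Magnus bounds for few-body interactions [18], inversion by concatenation [14], high-order product formulas [19], Fourier synthesis of pulses [20], and refocusing by a phase sweep [15]. The versions we need are proved below.

## Spin squeezing dynamics without stray fields

We use the collective-spin model of Ref. [6], with total spin $J=N$, $\hbar=1$ and $\chi>0$:

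$$
H(t)=\chi J_z^2+\mathbf b\cdot\mathbf J+\mathbf u(t)\cdot\mathbf J,\qquad \mathbf b=h\hat{\mathbf z}+\boldsymbol\beta,\qquad|\boldsymbol\beta|\le\beta_m. \tag{1}
$$

The stray field $\boldsymbol\beta$ is unknown and constant during a shot. The control $\mathbf u(t)$ is the same in all shots and has duration $T$ and area $A=\int_0^T|\mathbf u|\,dt$. A hard pulse is an instantaneous rotation about any axis, so $M$ hard pulses have $A\le\pi M$.

The initial state is $|J_z=N\rangle$. For the state averaged over shots, define

$$
\xi^2=\frac{2(\Delta J_\perp)^2_{\min}}{N},\qquad \xi_R^2=\frac{N^2}{|\langle\mathbf J\rangle|^2}\,\xi^2\ge\xi^2 .
$$

The uncertainty relation gives $\xi_R^2\ge1/(2N)$. Throughout, $C$ and $c$ are positive constants that may change from line to line. They never depend on $N$, $\chi$ or the size of the fields.

The target dynamics is generated by the TAT operator

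$$
H_{\rm T}=\frac{J_xJ_y+J_yJ_x}{2N},\qquad -iH_{\rm T}=\frac{J_-^2-J_+^2}{4N}.
$$

**Lemma 1.** Let $\psi(s)=e^{-isH_{\rm T}}|J_z=N\rangle$ and $\nu=N-J_z$. If $1\le e^{2s}\le N/3$, then

$$
\langle\nu\rangle\le\tfrac32e^{2s},\qquad\|J_y\psi\|\le C\sqrt N\,e^{-s}.
$$

*Proof.* Put $y=(3e^{2s}-1)^{-1}$ and $\sigma=y-1/(2N)$. Then $e^{-2s}/6\le\sigma\le1/2$ and $y'=-2y-2y^2$. Since $\sinh2\sigma\le2\sigma+2\sigma^2$,

$$
\sigma'\le-\sinh2\sigma-1/N,\qquad\int\sinh2\sigma\,ds\le\tfrac12 .
$$

Let $E=e^{\sigma\nu}$. The Hermitian part of $E(-iH_{\rm T})E^{-1}$ is

$$
\sinh(2\sigma)\,\frac{J_x^2-J_y^2}{2N}\le\sinh(2\sigma)\left(\nu+\tfrac12\right),
$$

because $J_x^2+J_y^2\le N(2\nu+1)$. Hence $\phi=E\psi$ obeys

$$
\frac{d}{ds}\|\phi\|^2\le\sinh(2\sigma)\|\phi\|^2-\frac2N\langle\phi|\nu|\phi\rangle .
$$

This gives $\|\phi\|^2\le e^{1/2}$ and $\int\langle\phi|\nu|\phi\rangle\,ds\le N$. Jensen's inequality then yields $\langle\nu\rangle\le1/(4\sigma)\le\frac32e^{2s}$.

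The spin commutation relations give

$$
\frac{d}{ds}J_y\psi=\left(-iH_{\rm T}-1+\frac{\nu}{N}\right)J_y\psi-\frac{i}{2N}J_x\psi .
$$

For $\zeta=EJ_y\psi$, the term $\nu/N$ is absorbed by $\sigma'\nu$. Also $\|EJ_x\psi\|^2\le CN\langle\phi|\nu+1|\phi\rangle$. Therefore

$$
\frac{d}{ds}\|\zeta\|\le\left(-1+\tfrac12\sinh2\sigma\right)\|\zeta\|+CN^{-1/2}\langle\phi|\nu+1|\phi\rangle^{1/2}.
$$

Since $\|\zeta(0)\|\le C\sqrt N$, the Gronwall and Cauchy–Schwarz inequalities give $\|\zeta\|\le C\sqrt Ne^{-s}+C$. The claim follows from $E\ge1$ and $\sqrt Ne^{-s}\ge1$. ∎

Set $s_*=\frac12\ln(N/30)$. We say that a sequence *rebuilds the TAT* if, for every $|\boldsymbol\beta|\le\beta_m$, its propagator satisfies

$$
\big\|U_{\boldsymbol\beta}-e^{i\varphi_{\boldsymbol\beta}}e^{-is_{\boldsymbol\beta}H_{\rm T}}\big\|\le\frac1N\quad\text{for some }\varphi_{\boldsymbol\beta}\text{ and }|s_{\boldsymbol\beta}-s_*|\le1. \tag{2}
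$$

For large $N$, Lemma 1 then gives $\langle J_z\rangle\ge N/2$ and $\langle J_y^2\rangle\le C$ in every shot, and hence in any mixture of shots. The vector $\hat{\mathbf y}-(\langle J_y\rangle/\langle J_z\rangle)\hat{\mathbf z}$ is perpendicular to the mean spin and differs from $\hat{\mathbf y}$ by $O(1/N)$. The variance along it is therefore bounded. Thus Eq. (2) implies

$$
\xi_R^2\le C/N \tag{3}
$$

for every distribution of stray fields, with an absolute constant $C$.

To keep later estimates uniform in $N$, we measure polynomials in the spin as follows. Write $X=N\sum_wc_wj_w$, where each $j_w$ is a product of at most $d$ factors $J_a/N$. Let $|X|_d$ be the infimum of $\sum_w|c_w|$ over such expressions. The commutation relations and the Leibniz rule give

$$
\|X\|\le N|X|_d,\qquad|[X,Y]|_{d+d'}\le dd'|X|_d|Y|_{d'},\qquad|RXR^\dagger|_d\le3^{d/2}|X|_d, \tag{4}
$$

where $R$ is any rotation.

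## Detrimental effect of stray fields below the critical bias

Fast precession about $\mathbf n=\mathbf b/|\mathbf b|$ multiplies the twisting strength by

$$
\kappa=P_2(\mathbf n\cdot\hat{\mathbf z}),\qquad P_2(x)=\tfrac12(3x^2-1).
$$

This factor vanishes at the magic angle $\theta_M$, where $\sin^2\theta_M=2/3$. The ball of possible fields meets the magic cone exactly when $h\le\sqrt{3/2}\,\beta_m$. The following theorem shows that control of small area cannot repair the loss.

**Theorem 1.** Let $h\le\sqrt{3/2}\,\beta_m$, and let $\boldsymbol\beta$ be uniformly distributed in the ball $|\boldsymbol\beta|\le\beta_m$. Every control, pulsed or continuous, satisfies

$$
\xi_R^2\ge\frac{c}{(1+\chi NT)^3}\exp\left[-C\,\frac{\chi N}{\beta_m}\,(A+\chi NT)\right] \tag{5}
$$

with absolute constants. The same bound holds if the bias points in any other fixed direction.

*Proof.* Hard pulses are limits of short pulses of the same area, so we may assume that $\mathbf u$ is integrable. First fix $\mathbf b\ne0$ and put $\delta=\chi N/|\mathbf b|$. With $U(t)$ the propagator, define

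$$
D_t(X)=\|[J_+,U(t)^\dagger XU(t)]\|,\qquad D(t)=\sup_{|\mathbf e|=1}D_t(\mathbf e\cdot\mathbf J).
$$

Then $D(0)\le2N$, and the Leibniz rule gives $D_t(X)\le d\,|X|_d\,D(t)$.

*Growth of $D$.* Write $J_z^2=\kappa(\mathbf n\cdot\mathbf J)^2+\text{const}+Z$, where $Z$ contains the harmonics $\pm1,\pm2$ under rotations about $\mathbf n$. Dividing each harmonic by its frequency gives a Hermitian $Y$ with

$$
i[\mathbf b\cdot\mathbf J,Y]=\chi Z,\qquad|Y|_2\le C\delta .
$$

Define $S(\mathbf e)=\mathbf e\cdot\mathbf J-i[Y,\mathbf e\cdot\mathbf J]$. By the Jacobi identity the terms containing $Z$ cancel in $i[H,S(\mathbf e)]$, leaving

$$
i[H,S(\mathbf e)]=S\big(\mathbf e\times(\mathbf b+\mathbf u)\big)+\mathcal E(\mathbf e),
$$

$$
\mathcal E(\mathbf e)=i\chi\kappa[(\mathbf n\cdot\mathbf J)^2,\mathbf e\cdot\mathbf J]+[[\mathbf u\cdot\mathbf J,Y],\mathbf e\cdot\mathbf J]+\chi[J_z^2,[Y,\mathbf e\cdot\mathbf J]].
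$$

By Eq. (4), $|\mathcal E|_5\le C(|\kappa|\chi N+\delta|\mathbf u|+\delta\chi N)$. If $\mathbf e$ rotates according to $\dot{\mathbf e}=(\mathbf b+\mathbf u)\times\mathbf e$, then

$$
\frac{d}{dt}\,U^\dagger S(\mathbf e)U=U^\dagger\mathcal E(\mathbf e)U .
$$

The quantity $\sup_{|\mathbf e|=1}D_t(S(\mathbf e))$ differs from $D(t)$ by at most $C_1\delta D(t)$, for an absolute constant $C_1$. If $C_1\delta\le1/2$, Gronwall's inequality applied to this quantity gives

$$
D(T)\le6N\Lambda,\qquad\Lambda=\exp\big\{C\big[|\kappa|\chi NT+\delta(A+\chi NT)\big]\big\}. \tag{6}
$$

If $C_1\delta>1/2$, the same argument applied to $\mathbf e\cdot\mathbf J$ itself gives $D(T)\le2Ne^{C\chi NT}$, which again implies Eq. (6).

*Variances in one shot.* The operator $J_+$ annihilates the initial state, and $J_-J_+\ge2N$ on its orthogonal complement. Hence any Hermitian $X$ has initial variance at most $\|[J_+,X]\|^2/(2N)$. Every spin component at time $T$ therefore has variance at most $V=18N\Lambda^2$.

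Given a unit vector $\mathbf e$, complete it to an orthonormal frame $(\mathbf e,\mathbf e_1,\mathbf e_2)$ with $\langle\mathbf e_2\cdot\mathbf J\rangle=0$. The uncertainty relation gives $\langle\mathbf e_1\cdot\mathbf J\rangle^2\le4V\langle(\mathbf e\cdot\mathbf J)^2\rangle$. Summing the three second moments,

$$
N^2\le(1+4V)\langle(\mathbf e\cdot\mathbf J)^2\rangle+2V .
$$

Consequently, for every $\mathbf e$,

$$
\langle(\mathbf e\cdot\mathbf J)^2\rangle\ge\frac{N}{180\Lambda^2}\qquad\text{whenever }72\Lambda^2\le N. \tag{7}
$$

*Average over shots.* Whatever its direction, the bias makes an angle $\alpha\le\theta_M$ with some ray of the magic double cone. That ray leaves the ball of possible fields at a point $\mathbf b_*$ with

$$
|\mathbf b_*|=h\cos\alpha+\sqrt{\beta_m^2-h^2\sin^2\alpha}\ \ge\ \frac h{\sqrt3}+\sqrt{\beta_m^2-\tfrac23h^2}\ \ge\ \frac{\beta_m}{\sqrt2}.
$$

The last step follows from concavity in $h$ and the values at the two endpoints.

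Put $\omega=1/[4(1+\chi NT)]$. With probability at least $\omega^3/8$, the field lies within $\omega\beta_m$ of $\mathbf b_*$. Such fields have $|\mathbf b|\ge\beta_m/3$ and $|\kappa|\le C\omega$, so

$$
\Lambda\le\Lambda_*=C\exp\big[C(A+\chi NT)\chi N/\beta_m\big].
$$

Perpendicular to the mean spin, the variance of the averaged state equals the average of the second moments. If $72\Lambda_*^2\le N$, Eq. (7) therefore gives $\xi_R^2\ge c\omega^3/\Lambda_*^2$. Otherwise $\xi_R^2\ge1/(2N)\ge1/(144\Lambda_*^2)$. Both cases imply Eq. (5). ∎

## Rebuilding spin squeezing above the critical bias

**Theorem 2.** Fix $r>\sqrt{3/2}$ and $\eta>0$. There are constants $C$ and $N_0$, depending only on $r$ and $\eta$, with the following property. For all $N\ge N_0$, all $\beta_m$ and all $h\ge r\beta_m$, some sequence of hard pulses rebuilds the TAT with

$$
M\le N^\eta,\qquad T\le\frac{C\ln N}{\chi N},\qquad\text{every delay}\ \ge\frac{N^{-\eta}}{\chi N}.
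$$

We also prove a bound that holds for any bias.

**Theorem 3.** Fix $\eta>0$ and put $G=1+(h+\beta_m)/(\chi N)$. For $N\ge N_0(\eta)$ and any $h\ge0$, the TAT can be rebuilt with $M\le N^\eta G^{1+\eta}$ and $T\le C(\eta)\ln N/(\chi N)$.

The construction has two levels. An inner echo block cancels the precession approximately and makes the twisting rate nearly independent of the field. An outer sequence removes the remaining errors to any fixed order $p$, without needing to know them.

In this section constants may depend on $p$ and $r$, and $0<\epsilon\le1$. We write $X=\mathcal O(\epsilon)$ if $|X|_d\le C\epsilon$ for some $d$ depending only on $p$. We write $U\simeq U'$ if the two unitaries agree, up to a phase, within $CN\epsilon^{p+1}$ in operator norm.

### Removing errors to any order

**Lemma 2.** Let $K(t)$ be Hermitian with $\int|K(t)|_d\,dt\le C\epsilon$. Its Magnus terms satisfy $\Omega_k=\mathcal O(\epsilon^k)$, and its propagator is $\simeq\exp(\Omega_1+\dots+\Omega_p)$.

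*Proof.* Each $\Omega_k$ is an integral of nested commutators of $k$ factors $K$. Thus Eq. (4) gives $|\Omega_k|_{kd}\le C\epsilon^k$ and $|\dot\Omega_k|_{kd}\le C\epsilon^{k-1}|K(t)|_d$. For $\Omega=\sum_{k\le p}\Omega_k$,

$$
\frac{de^\Omega}{dt}e^{-\Omega}=\int_0^1e^{\lambda\,{\rm ad}_\Omega}\dot\Omega\,d\lambda=\sum_{l<p}\frac{{\rm ad}_\Omega^l\dot\Omega}{(l+1)!}+\text{remainder}.
$$

The remainder has norm at most $\|{\rm ad}_\Omega^p\dot\Omega\|$, because $e^{\lambda\,{\rm ad}_\Omega}$ preserves the operator norm. By the definition of the Magnus terms, the contributions of degree at most $p$ in $K$ sum to $-iK$. All other contributions have total norm at most $CN\epsilon^p|K(t)|_d$. Duhamel's formula completes the proof. ∎

Taking $K$ piecewise constant shows that the Baker–Campbell–Hausdorff (BCH) series of a bounded number of factors can be truncated with the same error.

Next, decompose operators into spherical tensors. A polynomial of degree $d$ contains only ranks $l\le d$, and each rank occurs once. The axial rank-two component of $X$ is $q(X)Q$, where

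$$
Q=\frac{J_z^2-N(N+1)/3}{N},\qquad q(X)=\frac{{\rm Tr}\,XQ}{{\rm Tr}\,Q^2}.
$$

Since ${\rm Tr}\,Q^2\ge\frac4{45}N^2(2N+1)$, we have $|q(X)|\le C|X|_d$. Terms linear in $\mathbf J$ have $q=0$. For a unit vector $\mathbf m$,

$$
q\big((\mathbf m\cdot\mathbf J)^2\big)=NP_2(\mathbf m\cdot\hat{\mathbf z}). \tag{8}
$$

**Lemma 3.** For each $p\ge2$ there are rotations $R_1,\dots,R_L$ and a number $a>0$, depending only on $p$, with the following property. If $B\simeq e^{-iX}$, where $X$ is Hermitian and $|X|_{2p}\le C\epsilon$, then

$$
\mathcal W(B):=\prod_{j=1}^LR_jBR_j^\dagger\simeq e^{-ia\,q(X)H_{\rm T}}. \tag{9}
$$

*Proof. Filters.* On polynomials of degree $d$, sum over conjugations by the $d+1$ rotations about $\hat{\mathbf z}$ through multiples of $2\pi/(d+1)$. This removes every nonaxial component. Tilting the result by an angle $\vartheta$ and summing again multiplies rank $l$ by $(d+1)P_l(\cos\vartheta)$.

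Let $\cos\vartheta_l$ be the largest zero of the Legendre polynomial $P_l$. Applying the tilts for all $l=1,\dots,d$ gives a finite list $\mathcal D_d$ of rotations such that $\sum_{R\in\mathcal D_d}RXR^\dagger$ is a scalar. After left multiplication by a fixed rotation, we may assume that the list starts with the identity.

Now omit the tilt with $l=2$. The largest zeros increase strictly with $l$, so $P_2(\cos\vartheta_l)\neq0$ for $l\ne2$. The resulting sum is a nonzero multiple of $q(X)Q$, plus a scalar. Rotate $\hat{\mathbf z}$ to each of $(\hat{\mathbf x}\pm\hat{\mathbf y})/\sqrt2$ and subtract the two results. Taking $d=2p$, we obtain a finite list of operators $Y_j=\pm RXR^\dagger$ with

$$
\sum_jY_j=a_0\,q(X)H_{\rm T},\qquad a_0>0. \tag{10}
$$

*Inversion.* Put $B_0=B$ and $B_{k+1}=\prod_{R\in\mathcal D_{d_k}}RB_kR^\dagger$, with $d_k=2p^{k+1}$. At each stage the first BCH term is a phase. Lemma 2 therefore gives, inductively, $B_k\simeq e^{-iX_k}$ with $|X_k|_{d_k}\le C\epsilon^{2^k}$. Thus $B_k\simeq1$ once $2^k>p$.

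The leftmost factor of $B_k$ is $B$, so the remaining factors form a product $\simeq e^{iX}$. Every $e^{\pm iY_j}$ can therefore be realized by a bounded number of rotated copies of $B$.

*Product formula.* For integer $\lambda$, define

$$
S_1(\lambda)=\prod_je^{-i\lambda Y_j},\qquad S_k(\lambda)=S_{k-1}(\lambda)^{2^k}S_{k-1}(2\lambda)^{-1}.
$$

Suppose that, as a formal series in the $Y_j$,

$$
\log S_{k-1}(\lambda)=-i\lambda m_{k-1}\sum_jY_j+\lambda^kE_k+\cdots,
$$

where $E_k$ has degree $k$. This holds for $k=2$ with $m_1=1$. The degree-one parts of the two factors in $S_k$ commute, and their degree-$k$ parts cancel. Hence $S_k$ has the same form one order higher, with $m_k=(2^k-2)m_{k-1}$.

Lemma 2 and Eq. (10) now give Eq. (9) for $S_p(1)$, with $a=m_pa_0$. ∎

*Proof of Theorem 3.* Let $B$ be free evolution for a time $\tau$. Then $X=\tau(\chi J_z^2+\mathbf b\cdot\mathbf J)$, $q(X)=\chi N\tau$, and we may take $\epsilon=\chi N\tau G$. Repeat $\mathcal W(B)$ a total of $n_c$ times, where

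$$
n_c=\big\lceil s_*G(GN^3)^{1/p}/a\big\rceil,\qquad\tau=\frac{s_*}{a\,n_c\,\chi N}. \tag{11}
$$

Then $s_{\boldsymbol\beta}=s_*$ and $\epsilon^p\le1/(GN^3)$. The total error is at most $Cn_cN\epsilon^{p+1}\le Cs_*/N^2$, which is below $1/N$ for large $N$. The duration is $Ls_*/(a\chi N)$, and $M\le Ln_c+1$. Choosing $p\ge4/\eta$ proves the theorem. ∎

### Field-dependent rotations with long delays

Write $\mathcal R(\mathbf a)\in SO(3)$ for the rotation by $|\mathbf a|$ about $\mathbf a$. The *net rotation* of a sequence is the product of its pulses and free precessions $\mathcal R(t\mathbf b)$, with the twisting omitted. The twisting is restored in the next subsection.

For $h\ge r\beta_m$ and $h>0$, the scaled field $\mathbf v=\mathbf b/h$ lies in the ball $\mathcal B=\{|\mathbf v-\hat{\mathbf z}|\le1/r\}$. The component of $\mathbf n$ transverse to $\hat{\mathbf z}$ is then at most $1/r$.

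The next lemma undoes a precession of arbitrarily large angle. It is closely related to the phase sweeps of Ref. [15].

**Lemma 4.** Let $\mathbf e_\alpha=(\cos\alpha,\sin\alpha,0)$ and $V(\alpha)=\mathcal R(\pi\mathbf e_\alpha)\mathcal R(\tau_0\mathbf b)$. For an integer $K\ge1$, put

$$
\Pi=V\big(\pi(K-1)/K\big)\cdots V(\pi/K)\,V(0).
$$

Then $\|\Pi^2-1\|\le C/K$, uniformly in $\tau_0$ and $\mathbf v\in\mathcal B$.

*Proof.* The unit quaternion of $V(\alpha)$ has scalar part $-\sin(\tau_0|\mathbf b|/2)\,\mathbf n\cdot\mathbf e_\alpha$, whose modulus is at most $1/r<1$. Its normalized vector part $\mathbf a(\alpha)$, the rotation axis, is therefore smooth with uniformly bounded derivatives. Moreover, $V-1$ has a uniformly bounded inverse on the plane perpendicular to $\mathbf a$. Advancing $\alpha$ by $\pi$ reverses the sign of the quaternion, so $\mathbf a(\pi)=-\mathbf a(0)$.

Solve $(V-1)\mathbf c=\mathbf a'$ with $\mathbf c\perp\mathbf a$, and put $\mathbf f=\mathbf a+(\pi/K)\mathbf c$. Then

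$$
V(\alpha)\mathbf f(\alpha)=\mathbf f(\alpha+\pi/K)+O(K^{-2}).
$$

Summing the errors gives $\Pi\,\mathbf a(0)=-\mathbf a(0)+O(1/K)$. Hence $\Pi$ is within $O(1/K)$ of a rotation that reverses a vector. Such a rotation has angle $\pi$, so its square is the identity. ∎

**Lemma 5.** Let $f$ be a smooth real function near $\mathcal B$, let $\mathbf e$ be a fixed unit vector, and let $\tau_0>0$. There is a sequence whose net rotation is within $C\epsilon$ of $\mathcal R(f(\mathbf v)\mathbf e)$ for all $\mathbf v\in\mathcal B$. Its delays are all at least $\tau_0$, and its duration is at most $C(\epsilon^{-23}\tau_0+\epsilon^{-5}/h)$. Here $C$ may depend on $f$.

*Proof. Linear functions.* At first allow arbitrarily short delays. Given $\mathbf k$ with $0<|\mathbf k|\le1/\epsilon$ and any unit vector $\mathbf e'$, choose a rotation $R$ taking $\mathbf k/|\mathbf k|$ to $\mathbf e'$. With $R'=\mathcal R(\pi\mathbf e')R$,

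$$
\tfrac12|\mathbf k|(R\mathbf v+R'\mathbf v)=(\mathbf k\cdot\mathbf v)\mathbf e'.
$$

Alternate $m=\lceil\epsilon^{-7}\rceil$ times between free precessions of duration $|\mathbf k|/(2mh)$ conjugated by $R$ and by $R'$. The Lie–Trotter estimate shows that this realizes $\mathcal R((\mathbf k\cdot\mathbf v)\mathbf e')$ with error $C|\mathbf k|^2/m\le C\epsilon^5$, in a time $|\mathbf k|/h$.

*General functions.* Extend $f$ to a smooth $2\pi$-periodic function on $\mathbb R^3$, so that

$$
f(\mathbf v)=\sum_{\mathbf k\in\mathbb Z^3}f_{\mathbf k}\cos(\mathbf k\cdot\mathbf v+\varphi_{\mathbf k}),\qquad\sum_{\mathbf k}(1+|\mathbf k|)|f_{\mathbf k}|<\infty .
$$

Keeping the $O(\epsilon^{-3})$ terms with $|\mathbf k|\le1/\epsilon$ causes an error $O(\epsilon)$.

Take $\mathbf e'\perp\mathbf e$. Conjugating a hard pulse $\mathcal R(\lambda\mathbf e)$ by $\mathcal R(\pm(\mathbf k\cdot\mathbf v+\varphi_{\mathbf k})\mathbf e')$ gives $\mathcal R(\lambda\mathbf e_\pm)$, where

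$$
\mathbf e_++\mathbf e_-=2\cos(\mathbf k\cdot\mathbf v+\varphi_{\mathbf k})\,\mathbf e .
$$

Set $\lambda=f_{\mathbf k}/(2m')$ with $m'=\lceil1/\epsilon\rceil$. Multiply over $\mathbf k$ and both signs, and repeat $m'$ times. The Lie–Trotter error is $O(\epsilon)$.

This construction uses $O(\epsilon^{-4})$ linear-function rotations, whose errors add up to $O(\epsilon)$. It contains $O(\epsilon^{-11})$ delays, of total length $O(\epsilon^{-5}/h)$.

*Long delays.* Deleting the first precession from $\Pi^2$ in Lemma 4 leaves a sequence that inverts $\mathcal R(\tau_0\mathbf b)$ within $C/K$. It uses $2K-1$ delays of length $\tau_0$. Lengthen every delay above by $\tau_0$ and follow it by this inverse, with $K=\lceil\epsilon^{-12}\rceil$. The added error is $O(\epsilon)$, and the added time is $O(\epsilon^{-23}\tau_0)$. ∎

### The echo block

*Proof of Theorem 2.* Choose $p\ge\max(2,100/\eta)$ and set

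$$
\epsilon=N^{-3/p},\qquad\tau=\frac{\epsilon}{\chi N},\qquad\tau_0=\epsilon^{24}\tau .
$$

It suffices to rebuild the TAT in time $C\ln N/(\chi N)$ with all delays at least $\tau_0$. Indeed, $\chi N\tau_0\ge N^{-3\eta/4}$, so $M\le1+T/\tau_0\le N^\eta$ for large $N$.

If $h\le\chi N\epsilon^{-7}$, then $G\le3\epsilon^{-7}$. The sequence of Eq. (11) has delays at least $c\epsilon^{15}/(\chi N)\ge\tau_0$ and meets the requirements. We may therefore assume $h>\chi N\epsilon^{-7}$. Each sequence of Lemma 5 then lasts at most $C\epsilon\tau$.

The hypothesis $r>\sqrt{3/2}$ enters through the bound

$$
\kappa(\mathbf v)\ge\kappa_0:=1-\frac{3}{2r^2}>0\qquad(\mathbf v\in\mathcal B).
$$

It allows us to define a smooth angle $\vartheta(\mathbf v)\in(0,\pi/2)$ by

$$
\kappa(\mathbf v)\,P_2(\cos\vartheta)=\kappa_0/2. \tag{12}
$$

The rotation

$$
R_{\mathbf n}=\mathcal R\big(\arctan(n_x/n_z)\,\hat{\mathbf y}\big)\,\mathcal R\big(-\arcsin(n_y)\,\hat{\mathbf x}\big)
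$$

maps $\hat{\mathbf z}$ to $\mathbf n$. Put

$$
W=R_{\mathbf n}\mathcal R(\vartheta\hat{\mathbf x}),\qquad F=R_{\mathbf n}\mathcal R(\pi\hat{\mathbf x})R_{\mathbf n}^{-1}.
$$

Then $F\mathbf n=-\mathbf n$ and $\mathbf n\cdot W\hat{\mathbf z}=\cos\vartheta$. These rotations and their inverses are finite products of rotations about fixed axes through smooth angles. Lemma 5 realizes them with error $O(\epsilon)$, without knowledge of $\boldsymbol\beta$.

The echo block $B$ consists, in time order, of

$$
W,\quad\text{delay }\tau,\quad F,\quad\text{delay }\tau,\quad(FW)^{-1}.
$$

Since $F^{-1}\mathcal R(\tau\mathbf b)F=\mathcal R(-\tau\mathbf b)$, its net rotation is $\mathcal R(\boldsymbol\varrho)$ with $|\boldsymbol\varrho|\le C\epsilon$, however large $|\mathbf b|\tau$ is. Its duration is $2\tau(1+O(\epsilon))$.

We now include the twisting. Let $\Gamma(t)$ be the net rotation up to time $t$, and put $\mathbf m(t)=\Gamma(t)^{-1}\hat{\mathbf z}$. In the interaction picture, $B$ is exactly the propagator of $\chi(\mathbf m(t)\cdot\mathbf J)^2$, followed by $e^{-i\boldsymbol\varrho\cdot\mathbf J}$. Lemma 2 gives $B\simeq e^{-iX}$, where

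$$
X=\boldsymbol\varrho\cdot\mathbf J+\chi\int(\mathbf m\cdot\mathbf J)^2dt+\mathcal O(\epsilon^2),\qquad|X|_{2p}\le C\epsilon .
$$

By Eq. (8),

$$
q(X)=\chi N\int P_2\big(\hat{\mathbf z}\cdot\Gamma(t)\hat{\mathbf z}\big)\,dt+O(\epsilon^2). \tag{13}
$$

The sequences realizing $W$, $F$ and $(FW)^{-1}$ contribute $O(\epsilon^2)$ to Eq. (13), because their duration is $O(\epsilon\tau)$.

During either delay of length $\tau$, we have $\Gamma(t)=\mathcal R(t\mathbf b)\Gamma_0$, with $t$ measured from the start of that delay. By the Legendre addition theorem, the average of the integrand over one Larmor period is

$$
\kappa\,P_2(\mathbf n\cdot\Gamma_0\hat{\mathbf z}).
$$

Here $\mathbf n\cdot\Gamma_0\hat{\mathbf z}$ equals $\cos\vartheta+O(\epsilon)$ in the first delay and $-\cos\vartheta+O(\epsilon)$ in the second. Incomplete periods contribute $O(\chi N/|\mathbf b|)=O(\epsilon^7)$. Equation (12) therefore gives, uniformly in the stray field,

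$$
q(X)=\kappa_0\epsilon+O(\epsilon^2).
$$

Finally, apply Lemma 3 and repeat $\mathcal W(B)$ a total of $n_c=\lfloor s_*/(a\kappa_0\epsilon)\rfloor$ times. The field is static, so $X$ is the same in every block. The result is TAT evolution with

$$
s_{\boldsymbol\beta}=n_c\,a\,q(X)=s_*+O(\epsilon\ln N),
$$

up to a phase and an error at most $Cn_cN\epsilon^{p+1}\le C\ln N/N^2$. Thus Eq. (2) holds for large $N$. The duration is at most $Cn_cL\tau\le C\ln N/(\chi N)$. After adjacent hard pulses are merged, every delay is at least $\tau_0$. ∎

### The pulse cost on both sides of the threshold

**Corollary.** Let $\beta_m=\chi N^{1+\gamma}$ and $h=r\beta_m$, with $\gamma>0$ and $r\ge0$ fixed. Let $\boldsymbol\beta$ be uniform in its ball. Consider hard-pulse sequences that reach $\xi_R^2=O(1/N)$ in time $O(\ln N/\chi N)$ as $N\to\infty$.

1. If $r>\sqrt{3/2}$, then $N^\eta$ pulses suffice for every $\eta>0$.
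2. If $r\le\sqrt{3/2}$, then $cN^\gamma\ln N$ pulses are necessary, and $N^{\gamma+\eta}$ suffice for every $\eta>0$.

*Proof.* Sufficiency follows from Theorems 2 and 3 together with Eq. (3). For necessity, taking logarithms in Eq. (5) gives

$$
CN^{-\gamma}(A+\chi NT)\ge\ln N-O(\ln\ln N).
$$

Now use $\chi NT=O(\ln N)$ and $A\le\pi M$. ∎

## Conclusion and outlook

In the model of Ref. [6], the critical bias for protecting Heisenberg-limited squeezing is $\sqrt{3/2}\,\beta_m\approx1.22\,\beta_m$. At any fixed larger ratio, TAT can be rebuilt in every shot, with a common squeezing axis and the same time scaling as without noise. The pulse rate is then set by the twisting rate rather than by the stray field. At or below the threshold, the required control area grows linearly with the stray field, whatever the direction of the bias.

These are asymptotic statements. The constants in Theorem 2 are large and grow as $\eta\to0$ or $r\to\sqrt{3/2}$, so we do not claim that the constructed sequence is shorter than that of Ref. [6] at $N=1250$. As in that work, the upper bounds assume static fields, ideal hard pulses and a single collective spin with no quadratic Zeeman shift. Short sequences operating near the threshold, and the corresponding threshold for drifting fields, remain to be found.
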